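\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}

\begin{document}

\title[Semicrossed products and Fej\'er means]
{Isometric semicrossed products and their $\ca$-envelopes via Fej\'er means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a completely isometric automorphism of a unital operator
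algebra $\A$. Kakariadis and Katsoulis proved that every relative semicrossed
product of $(\A,\alpha)$ coincides with the isometric one, and that the
$\ca$-envelope of this algebra is $\cenv(\A)\times_\alpha\bbZ$. We give a short
proof. One identity exhibits the Fej\'er means of a polynomial, in any
isometric covariant representation, as compressions of finite triangular
matrices over $\A$. This identity replaces the direct limits, the maximal
dilations and the uniqueness theorems of the earlier argument.

As an application, we recover the extension of the envelope formula to abelian
semigroups, due to Davidson, Fuller and Kakariadis.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In this note we give an elementary proof of the main theorem of Kakariadis and
Katsoulis \cite[Theorem 2.6]{KK}, restated below as Theorem~\ref{main}. It
concerns semicrossed products, which originate in the work of Arveson
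\cite{Arv} and Peters \cite{Pet}. When the coefficient algebra $\A$ is not
selfadjoint, one can form such a product from the covariant representations of
$\A$ itself, or from those of a $\ca$-algebra that $\A$ generates. The theorem
says that for a completely isometric automorphism, implemented by an isometry,
the choice does not matter, and it identifies the $\ca$-envelope as a crossed
product.

The case of the non-commutative disc algebras is due to Davidson and Katsoulis
\cite{DK1}. The proof of the general case in \cite{KK} has four steps.
\begin{itemize}
\item[(a)] A direct limit of Hilbert spaces turns an isometric covariant
representation into a unitary one.
\item[(b)] Gauge-invariant uniqueness reduces the computation of norms over a
$\ca$-cover to the regular representations.
\item[(c)] The maximal dilations of Dritschel and McCullough \cite{DM} show
that the resulting norms do not depend on the cover.
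\item[(d)] The gauge action shows that the \v{S}ilov ideal in the crossed
product is zero.
\end{itemize}
Fuller \cite{Ful} and Davidson, Fuller and Kakariadis \cite[Chapter 3]{DFK}
have obtained versions for abelian semigroups, again by way of unitary
representations. For actions of amenable groups, where step (a) does not arise,
Katsoulis and Ramsey \cite[Theorem 3.14]{KR} prove independence of the cover,
using the equality of full and reduced $\ca$-crossed products.

We keep the short step (d), and replace all of (a), (b) and (c) by the
computation in Lemma~\ref{fejer}. Its model is the classical F{\o}lner
averaging argument for $\ca$-crossed products, in which one works with finite
corners of the regular representation; see \cite[Sections 4.1 and 4.2]{BO}.
Our observation is that for analytic polynomials the averaging needs neither
the adjoints of the coefficients nor the invertibility of the implementing
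operator. It can therefore be done in the given representation, with nothing to
dilate or extend first. Apart from basic $\ca$-algebra theory, the proof of
Theorem~\ref{main} quotes only the existence of the $\ca$-envelope. (The
application to contractive semicrossed products of tensor algebras in
\cite[Section 3]{KK} combines this theorem with a separate dilation result,
which we do not revisit; see also \cite[Section 12]{DK2}.)

We now recall the definitions from \cite{KK}. Algebras and homomorphisms are
unital, except in Remark~\ref{nonunital}, and ideals are closed and two-sided.

\begin{defn}\label{def:is}
Let $\alpha$ be a completely contractive endomorphism of an operator algebra
$\A$. An \emph{isometric covariant pair} $(\pi,V)$ for $(\A,\alpha)$ consists
of a completely contractive representation $\pi:\A\to\B(\H)$ and an isometry
$V\in\B(\H)$ with
\[
\pi(A)V=V\pi(\alpha(A)),\qquad A\in\A .
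\]
Consider the formal polynomials $F=\sum_{n=0}^d\fV^nA_n$ with $A_n\in\A$,
multiplied by the rule $A\fV=\fV\alpha(A)$, and put
\[
\|F\|_{\is}=\sup_{(\pi,V)}\Big\|\sum_{n=0}^dV^n\pi(A_n)\Big\| .
\]
Their completion is the \emph{isometric semicrossed product}
$\A\times_\alpha^{\is}\bbZ^+$.
\end{defn}

The matrix norms are given by the same formula, with $A_n\in M_k(\A)$. Here and
below, maps such as $\pi$ and $\alpha$ act on matrices entrywise, and $V$ stands
for $V\otimes I_k$ where appropriate.

A \emph{$\ca$-cover} of $\A$ is a $\ca$-algebra $\C$ that contains $\A$
completely isometrically and is generated by it. If $\alpha$ is a
$*$-endomorphism of $\C$, then Definition~\ref{def:is} applied to $(\C,\alpha)$
gives Peters' semicrossed product $\C\times_\alpha\bbZ^+$, since the completely
contractive representations of $\C$ are its $*$-representations.

\begin{defn}\label{def:rel}
Suppose that $\alpha$ extends to a $*$-endomorphism, not necessarily injective,
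of a $\ca$-cover $\C$ of $\A$. The \emph{relative semicrossed product}
$\A\times_{\C,\alpha}\bbZ^+$ is the closure in $\C\times_\alpha\bbZ^+$ of the
polynomials with coefficients in $\A$. We write $\|\cdot\|_{\C}$ for its norm.
\end{defn}

An ideal $\J$ of a $\ca$-cover $\C$ is a \emph{boundary ideal} for $\A$ if the
quotient map $\C\to\C/\J$ is completely isometric on $\A$. By Hamana's theorem
\cite{Ham}, some boundary ideal, the \emph{\v{S}ilov ideal}, contains all the
others, and the quotient by it is the $\ca$-envelope $\cenv(\A)$. In
particular, a $\ca$-cover is the $\ca$-envelope exactly when it has no non-zero
boundary ideal.

Finally, if $\alpha$ is a $*$-automorphism of a $\ca$-algebra $\E$, then
$\E\times_\alpha\bbZ$ is the universal $\ca$-algebra generated by $\E$ and a
unitary $U$ with $BU=U\alpha(B)$ for $B\in\E$. It is the closed span of the
elements $U^nB$, $n\in\bbZ$, $B\in\E$. By universality it carries the
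point-norm continuous \emph{gauge action} $\gamma_z(U^nB)=z^nU^nB$,
$z\in\bbT$.

\section{The isometric semicrossed product and its $\ca$-envelope}

In this section $F=\sum_{n=0}^d\fV^nA_n$ has coefficients in $M_k(\A)$, with
$k$ arbitrary, so that all matrix norms are treated at once. Set $A_n=0$ for
$n<0$ and for $n>d$, and define
\[
T_N(F)=\big[\alpha^j(A_{i-j})\big]_{i,j=0}^{N-1}=
\begin{bmatrix}
A_0&0&\cdots&0\\
A_1&\alpha(A_0)&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
A_{N-1}&\alpha(A_{N-2})&\cdots&\alpha^{N-1}(A_0)
\end{bmatrix}.
\]
This is a finite matrix over $\A$, so it has the same norm in every
$\ca$-cover.

\begin{lem}\label{fejer}
If $\alpha$ is a completely isometric automorphism of $\A$, then
\[
\|F\|_{\is}\le\sup_N\|T_N(F)\| .
\]
\end{lem}

\begin{proof}
Let $(\pi,V)$ be an isometric covariant pair on $\H$ and let $N>d$. The
representation $\rho=\pi\circ\alpha^{-N}$ is completely contractive, and
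\[
W:\H\longrightarrow\H^{N},\qquad
W\xi=N^{-1/2}\big(V^{N-j}\xi\big)_{j=0}^{N-1},
\]
is an isometry. The covariance relation, used $N-j$ times, gives
$\rho(\alpha^j(A))V^{N-j}=V^{N-j}\pi(A)$. Since $V^*V=I$, it follows that
\begin{equation}\label{identity}
\begin{split}
W^*\rho\big(T_N(F)\big)W
&=\frac1N\sum_{0\le j\le i<N}
 (V^{N-i})^*\,\rho\big(\alpha^j(A_{i-j})\big)\,V^{N-j}\\
&=\frac1N\sum_{0\le j\le i<N}V^{i-j}\pi(A_{i-j})\\
&=\sum_{n=0}^d\Big(1-\frac nN\Big)V^n\pi(A_n).
\end{split}
\end{equation}
The left side has norm at most $\|T_N(F)\|$, and the right side converges in
norm to $\sum_{n=0}^dV^n\pi(A_n)$ as $N\to\infty$.
\end{proof}

\begin{thm}[Kakariadis--Katsoulis]\label{main}
Suppose that the automorphism $\alpha$ of the operator algebra $\A$ is the
restriction of a $*$-automorphism of $\cenv(\A)$. Then the identity map on
polynomials extends to a completely isometric isomorphism of
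$\A\times_\alpha^{\is}\bbZ^+$ onto each relative semicrossed product
$\A\times_{\C,\alpha}\bbZ^+$, and
\[
\cenv(\A\times_\alpha^{\is}\bbZ^+)\simeq\cenv(\A)\times_\alpha\bbZ .
\]
\end{thm}

\begin{proof}
The first assertion follows from the inequalities
\begin{equation}\label{chain}
\sup_N\|T_N(F)\|\ \le\ \|F\|_{\C}\ \le\ \|F\|_{\is}\ \le\ \sup_N\|T_N(F)\| .
\end{equation}
The third is Lemma~\ref{fejer}. The second holds because isometric covariant
pairs for $\C$ restrict to isometric covariant pairs for $\A$. For the first,
represent $\C$ faithfully on a Hilbert space $\H$, and define operators on
$\H\otimes\ell^2(\bbZ^+)$ by
\begin{equation}\label{regular}
\sigma(B)(\xi\otimes e_j)=\alpha^j(B)\xi\otimes e_j,\qquad
S(\xi\otimes e_j)=\xi\otimes e_{j+1},
\end{equation}
where $B\in\C$. Then $(\sigma,S)$ is an isometric covariant pair for
$(\C,\alpha)$, and $T_N(F)$ is the compression of $\sum_nS^n\sigma(A_n)$ to the
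coordinates $0,\dots,N-1$. This proves \eqref{chain}.

Now put $\E=\cenv(\A)$. The inequalities \eqref{chain} remain true when
$\|F\|_{\C}$ is replaced by the norm of $\sum_nU^nA_n$ in
$\E\times_\alpha\bbZ$. Indeed, a faithful representation of
$\E\times_\alpha\bbZ$ yields an isometric covariant pair for $\A$, which gives
the second inequality. Formulas \eqref{regular}, with $\C=\E$ and $j\in\bbZ$,
define a $*$-representation of $\E\times_\alpha\bbZ$ on
$\H\otimes\ell^2(\bbZ)$, and the same compression gives the first. Thus
$\A\times_\alpha^{\is}\bbZ^+$ is, completely isometrically, the closed
subalgebra of $\E\times_\alpha\bbZ$ generated by $\A$ and $U$. As $\A$
generates $\E$, the crossed product is a $\ca$-cover of this subalgebra.

It remains to show that the \v{S}ilov ideal $\J$ of this cover is zero, and
here we argue as in \cite[Theorem 2.5]{KK}. The map
$\A\to(\E\times_\alpha\bbZ)/\J$ is completely isometric and factors through
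$\E/(\J\cap\E)$. So $\J\cap\E$ is a boundary ideal for $\A$ in its
$\ca$-envelope, and $\J\cap\E=\{0\}$. Each $\gamma_z$ maps
$\A\times_\alpha^{\is}\bbZ^+$ onto itself, so $\gamma_z(\J)$ is a boundary
ideal and is contained in $\J$. Averaging over $\bbT$ annihilates $U^nB$ for
$n\ne0$, and therefore maps the crossed product into $\E$. Hence, for $X\in\J$,
\[
\int_{\bbT}\gamma_z(X^*X)\,dz\in\J\cap\E=\{0\},
\]
where $dz$ is Haar measure. The integrand is positive and continuous, so it
vanishes identically. Taking $z=1$ gives $X=0$.
\end{proof}

\begin{rem}\label{nonunital}
The proof also works when $\A$ has no unit. Definitions \ref{def:is} and
\ref{def:rel} are read as they stand, $U$ becomes a multiplier, and Hamana's
theorem is still available \cite[Section 4.3]{BLM}. One only has to check that
the elements $U^nA$, for $n\ge0$ and $A\in\A$, generate $\E\times_\alpha\bbZ$.
The $\ca$-algebra they generate contains $\E$, and hence
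$\E U^n\A\E=U^n\E\A\E$. The closed span of $\E\A\E$ is an ideal of $\E$
containing $\A$, so it equals $\E$. This gives $U^n\E$ for $n\ge0$, and
adjoints give the remaining $n$.
\end{rem}

\begin{rem}
Lemma~\ref{fejer} uses $\alpha^{-1}$, and this cannot be avoided: the norms
$\|\cdot\|_{\is}$ and $\|\cdot\|_{\C}$ may differ when $\alpha$ merely extends
to an injective $*$-endomorphism of $\C=\cenv(\A)$. This is the setting of
\cite[Remark 2.7]{KK}; it is studied in \cite{DK2}, where positive results are
obtained under commutant lifting and Fuglede-type hypotheses.

Let $\A$ be the closed unital algebra generated by the canonical isometries
$S_1,S_2,\dots$ of the Cuntz algebra $\C=\O_\infty$, and let
$\alpha(S_i)=S_{i+1}$. Since $\O_\infty$ is simple \cite{Cun}, it is the
$\ca$-envelope of $\A$ and $\alpha$ is injective. Consider the row
$F=[\,S_1\ \ \fV S_1\,]$. Every isometric covariant pair $(\sigma,V)$ for $\C$
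satisfies
\[
\sigma(S_1)^*V\sigma(S_1)=V\sigma(S_2^*S_1)=0,
\]
and so $\|F\|_{\C}=1$. Now let $V$ be the shift on $\ell^2(\bbZ^+)$ and let
$R\xi=\langle\xi,e_0\rangle(e_0+e_1)/\sqrt2$. Every row contraction dilates to
a sequence of isometries with orthogonal ranges \cite{Pop}. Hence $\A$ has a
completely contractive representation with $\pi(S_1)=R$ and $\pi(S_i)=0$ for
$i\ge2$. The pair $(\pi,V)$ is covariant because $RV=0$. The row
$[\,R\ \ VR\,]$ sends the unit vector $(e_0,e_0)/\sqrt2$ to
$(e_0+2e_1+e_2)/2$, so $\|F\|_{\is}\ge\sqrt{3/2}$.
\end{rem}

\section{An application to abelian semigroups}

The identity \eqref{identity} is not special to $\bbZ^+$. Let $G$ be a discrete
abelian group and let $P\subseteq G$ be a semigroup with $0\in P$ and $G=P-P$.
Let $\alpha$ be an action of $P$ on $\A$ by completely isometric automorphisms.
It extends to $G$ by $\alpha_{s-t}=\alpha_s\alpha_t^{-1}$, and then to an
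action of $G$ on $\cenv(\A)$ by the universal property of the envelope. An
isometric covariant pair now consists of a completely contractive
representation $\pi$ of $\A$ and a representation $V$ of $P$ by isometries,
with $\pi(A)V_s=V_s\pi(\alpha_s(A))$. The algebra $\A\times_\alpha^{\is}P$ is
defined from the finite sums $F=\sum_{s\in P}\fV_sA_s$ as in
Definition~\ref{def:is}.

\begin{thm}[Davidson--Fuller--Kakariadis {\cite[Chapter 3]{DFK}}]
In this situation,
\[
\cenv(\A\times_\alpha^{\is}P)\simeq\cenv(\A)\times_\alpha G .
\]
\end{thm}

\begin{proof}
Put $A_g=0$ for $g\notin P$. For a finite non-empty set $\Omega\subseteq G$,
let $T_\Omega(F)=[\alpha_h(A_{g-h})]_{g,h\in\Omega}$. Write each $g\in\Omega$
as $s_g-t_g$ with $s_g,t_g\in P$, and let $r=\sum_{g}s_g$, so that
$r-\Omega\subseteq P$. Given an isometric covariant pair $(\pi,V)$, set
\[
\rho=\pi\circ\alpha_{-r},\qquad
W\xi=|\Omega|^{-1/2}(V_{r-g}\xi)_{g\in\Omega}.
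\]
Then $\rho(\alpha_h(A))V_{r-h}=V_{r-h}\pi(A)$, and $V_{r-g}^*V_{r-h}=V_{g-h}$
whenever $g-h\in P$. As in \eqref{identity},
\[
W^*\rho\big(T_\Omega(F)\big)W
=\sum_{s\in P}\frac{|\Omega\cap(\Omega+s)|}{|\Omega|}\,V_s\pi(A_s).
\]
Since $G$ is abelian, it has a F{\o}lner net, along which each of these
fractions tends to $1$. Hence $\|F\|_{\is}\le\sup_\Omega\|T_\Omega(F)\|$. On
the other hand, $T_\Omega(F)$ is the compression to the coordinates in $\Omega$
of the image of $F$ in the regular representation of
$\cenv(\A)\times_\alpha G$. The last two paragraphs of the proof of
Theorem~\ref{main} now apply, with $G$ in place of $\bbZ$ and the compact dual
group $\widehat G$ in place of $\bbT$.
\end{proof}

\end{document}
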